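\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\dom}{\trianglelefteq}

\begin{document}

\title{\textbf{Level functions, greedy trees,\\
and histories with simultaneous branching}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the rooted trees that have the largest number of labeled
histories when several branchings may take place at the same time.
Among the $r$-furcating trees with $n$ leaves, the complete $r$-ary
tree is the only maximizer. This solves a problem of Dickey and
Rosenberg, which was open even for $r=2$. We also find all maximizers
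when the number of events is prescribed. Both results come from one
inequality between generating functions of set compositions: among the
rooted trees whose degree sequence is dominated by a given partition,
the greedy tree has the largest strict order quasi-symmetric function,
coefficient by coefficient in the fundamental basis.
\end{abstract}

\section*{Introduction}

A labeled history of a rooted tree is an order in which its branchings
can occur. In the Yule--Harding model of phylogenetics, the probability
of a leaf-labeled binary tree is proportional to its number of labeled
histories, and the trees with the most histories are therefore called
\emph{maximally probable}. Their shape was conjectured by
Harding~\cite{harding} and established by Hammersley and
Grimmett~\cite{hg}. Dickey and Rosenberg~\cite{dr3} recently extended
this theorem to $r$-furcating trees, in which every internal vertex has
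$r$ children. The answer is the complete $r$-ary tree, whose generations
are filled one after the other, from left to right.

This article deals with the same question when branchings may be
simultaneous. A history is then a \emph{set composition} of the set of
internal vertices, and its blocks are called events. These
\emph{tie-permitting} histories were enumerated by King and
Rosenberg~\cite{kr}, as the schedules of a knockout tournament played in
several arenas, and by Dickey and Rosenberg~\cite{dr1} for
$r$-furcating trees. Finding the trees with the most tie-permitting
histories has remained an open problem, even for binary trees; see the
conjectures in~\cite[Conjecture~14]{dr2} and~\cite[Section~7]{dr3}. The
closest earlier result, \cite[Theorem~13]{dr2}, reduces the case of
trees with at most $r$ children per vertex to the binary case. Without
ties, the number of histories is given by a product formula, and the
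problem becomes one of minimizing a concave function of the subtree
sizes, to which the theory of Huffman trees applies~\cite{gk,dr3}. With
ties, no such formula is available. We solve the problem by comparing
the set compositions themselves.

In Section~\ref{S1}, we encode the histories of a tree in a
quasi-symmetric function and recall its expansion in the fundamental
basis. In Section~\ref{S2}, we study an operation which replaces two
branches of a tree by their union and their intersection. It is an
instance of the \emph{cell transfer} of Lam and
Pylyavskyy~\cite{lp1,lp2}. The idea of exchanging values between the two
branches is theirs, and so is the resulting positivity in the
fundamental basis. We give a direct proof for trees, because we need to
know exactly which histories are gained in order to settle the cases of
equality.

Section~\ref{S3} contains the main result, Theorem~\ref{main}. If the
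degree sequence of a rooted tree is dominated by a partition~$\lambda$,
then a series of transfers leads from this tree to the greedy tree of
type~$\lambda$. The greedy tree therefore maximizes all coefficients in
the fundamental basis at once. Greedy trees are known to be extremal
for many numerical invariants, and recognizing them by the absence of an
improving exchange is a familiar method; see~\cite{wang,arw}. Our
theorem also extends a result of Andriantiana, Wagner and
Wang~\cite{aww} from subtrees containing the root to chains of such
subtrees.

In Section~\ref{S4}, we return to labeled histories. The complete
$r$-ary tree with $n$ leaves has strictly more tie-permitting histories
than any other $r$-furcating tree with $n$ leaves. It remains a
maximizer if the number of events is prescribed, or even the size of
each event. For $k$ events, it is the only maximizer whenever
$\lceil\log_r n\rceil<k\le (n-1)/(r-1)$. For $k=\lceil\log_r n\rceil$,
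the least possible value, there can be several, and we describe all of
them. These results appear to be new for every $r\ge2$.

\section{Level functions and quasi-symmetric functions}
\label{S1}

Let $\N$ be the set of positive integers, and put $[N]:=\{1,\ldots,N\}$.
A \emph{tree} is a finite non-empty rooted tree, with no order on the
children of a vertex. We write $u\to v$ if $v$ is a child of $u$, and
$u\le v$ if $u$ lies on the path from the root to $v$. The
\emph{degree} $\deg v$ is the number of children of $v$. The
\emph{generation} $\gen(v)$ is the number of vertices $u\le v$, so that
the root has generation~$1$. The \emph{height} $h(P)$ of a tree $P$ is
the largest generation that occurs in it. The \emph{branch} at $v$ is
the tree $P_v:=\{w\in P\mid v\le w\}$. An \emph{ideal} of $P$ is a
subset, possibly empty, which is closed under taking parents.

\begin{definition}
A \emph{timing} of a tree $P$ is a map $\tau:P\to\N$ such that
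$\tau(u)<\tau(v)$ whenever $u\to v$. A timing with image $[k]$ is a
\emph{level function} with $k$ levels.
\end{definition}

A level function amounts to a set composition
$(\tau^{-1}(1),\ldots,\tau^{-1}(k))$ of $P$ in which every vertex comes
in an earlier block than its children. Suppose $P$ has $N$ vertices. For
a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$ of $N$, let
$E_\alpha(P)$ be the number of level functions with block sizes
$\alpha_1,\ldots,\alpha_k$. Let $E_k(P)$ be the number of level
functions with $k$ levels, and put $E(P):=\sum_k E_k(P)$. In particular,
$E_N(P)$ counts the \emph{linear extensions} of $P$, that is, the lists
of its vertices in which parents precede their children.

The \emph{weight} of a timing $\tau$ is the monomial
$\prod_{v\in P}x_{\tau(v)}$ in commuting variables $x_1,x_2,\ldots$. The
sum of the weights of all timings is the \emph{strict order
quasi-symmetric function} $\Gamma(P)$. The coefficient of
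$x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ in $\Gamma(P)$ is $E_\alpha(P)$.

For $S\subseteq[N-1]$, the \emph{fundamental quasi-symmetric function}
of degree $N$ is
$$
F_S:=\sum_{\substack{i_1\le\cdots\le i_N\\ i_s<i_{s+1}\text{ for }s\in S}}
x_{i_1}\cdots x_{i_N}.
$$
These functions are linearly independent. We write $\Phi\le_F\Psi$ if
$\Psi-\Phi$ is a linear combination of the $F_S$ with non-negative
coefficients. The following lemma is a case of the fundamental lemma on
$P$-partitions; see~\cite[Section~7.19]{ec2}.

\begin{lem}\label{classes}
Let $\prec$ be a total order on $P$ in which every child comes before
its parent. For a timing $\tau$, let $w(\tau)$ be the list of the
vertices by increasing value of $\tau$, with ties listed in the
order~$\prec$. Then $w(\tau)$ is a linear extension. For each linear
extension $w=(v_1,\ldots,v_N)$, the weights of the timings with
$w(\tau)=w$ add up to $F_{S(w)}$, where
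$S(w):=\{i\mid v_{i+1}\prec v_i\}$.
\end{lem}

\begin{proof}
The first claim is clear. A map $\tau:P\to\N$ yields the list $w$ if and
only if $\tau(v_1)\le\cdots\le\tau(v_N)$, with strict inequalities at
the positions in $S(w)$. Every such map is a timing. Indeed, if
$u\to v$, then $u$ precedes $v$ in $w$, so that $\tau(u)\le\tau(v)$, and
equality would place $v$ before $u$.
\end{proof}

A term $F_S$ of $\Gamma(P)$ contributes $1$ to $E_\alpha(P)$ if every
element of $S$ is a partial sum of $\alpha$, and $0$ otherwise.
Consequently,
\begin{equation}\label{contribution}
F_S\text{ contributes positively to }E_k
\quad\Longleftrightarrow\quad |S|<k\le N.
\end{equation}

The \emph{type} of $P$ is the list $\mu=(\mu_1\ge\cdots\ge\mu_N)$ of the
degrees of its vertices. It is a partition of $N-1$; zero parts are
added or dropped as convenient. For two partitions of $N-1$, we write
$\mu\dom\lambda$, and say that $\mu$ is \emph{dominated} by $\lambda$,
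if $\mu_1+\cdots+\mu_i\le\lambda_1+\cdots+\lambda_i$ for all $i$.

\begin{definition}
Let $\lambda$ be a partition of $N-1$. The \emph{greedy tree}
$G_\lambda$ has vertex set $[N]$ and root $1$, and the children of $i$
are the integers $j$ such that
$$
1+\lambda_1+\cdots+\lambda_{i-1}<j\le 1+\lambda_1+\cdots+\lambda_i .
$$
\end{definition}

In other words, $G_\lambda$ is the tree whose degrees, read in
breadth-first order, are $\lambda_1,\lambda_2,\ldots$. The greedy tree
$G_{(2,2)}$ is shown in Figure~\ref{fig1}, next to a tree $P$ of type
$(2,1,1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\node at (-1.9,-1) {$P=$};
\draw (-0.8,-2)--(-0.8,-1)--(0,0)--(0.8,-1)--(0.8,-2);
\foreach \x/\y in {0/0,-0.8/-1,0.8/-1,-0.8/-2,0.8/-2}
  \fill (\x,\y) circle (2.5pt);
\begin{scope}[xshift=7.5cm]
\node at (-2.7,-1) {$G_{(2,2)}=$};
\draw (-1.4,-2)--(-0.8,-1)--(-0.2,-2);
\draw (-0.8,-1)--(0,0)--(0.8,-1);
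\foreach \x/\y in {0/0,-0.8/-1,0.8/-1,-1.4/-2,-0.2/-2}
  \fill (\x,\y) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\caption{\it Two trees with five vertices, drawn with the root on top.}
\label{fig1}
\end{figure}

In this example, $(E_3,E_4,E_5)$ is $(1,6,6)$ for $P$ and $(2,9,8)$ for
$G_{(2,2)}$. These differences are accounted for by the identity
\begin{equation}\label{example}
\Gamma(G_{(2,2)})-\Gamma(P)=F_{\{1,2\}}+F_{\{1,2,3\}}.
\end{equation}

\section{Transfers between two branches}
\label{S2}

Let $R$ be a tree with two marked vertices $p\le q$, which may coincide,
and let $U$ be another tree. For ideals $X$ and $Y$ of $U$, we form a
tree $R[X,Y]$ from disjoint copies of $R$, $X$ and $Y$, by making the
root of $X$ a child of $p$ and the root of $Y$ a child of $q$. Nothing
is attached for an empty ideal.

\begin{definition}
Let $A$ and $B$ be ideals of $U$ such that $A\cup B=U$, and put
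$I:=A\cap B$. The passage
$$
P=R[B,A]\quad\longmapsto\quad P'=R[U,I]
$$
is called a \emph{transfer}. It is \emph{horizontal} if $p=q$. It is
\emph{proper} if $A\not\subseteq B$ and, in the horizontal case, also
$B\not\subseteq A$.
\end{definition}

A transfer preserves the number of vertices, and a horizontal transfer
preserves the number of vertices in each generation. If $B=\emptyset$
and $p<q$, the transfer detaches a branch from $q$ and attaches it to
the ancestor $p$. We call this proper transfer a \emph{raising}.

To compare the timings of $P$ and $P'$, we add to $U$ a new vertex $*$
as the parent of its root, and put $X^*:=X\cup\{*\}$ for each ideal $X$.
A timing $\tau$ of $R[X,Y]$ then consists of a timing of $R$ and two
maps
$$
f:X^*\to\N,\qquad g:Y^*\to\N,
$$
which increase strictly along the edges and satisfy $f(*)=\tau(p)$ and
$g(*)=\tau(q)$. Note that $f(*)\le g(*)$, since $p\le q$.

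Consider a timing of $P'$, so that $f$ is defined on $U^*$ and $g$ on
$I^*$. An edge $u\to v$ of $U^*$ is \emph{tight} if
$$
u\in I^*\quad\text{and}\quad f(v)\le g(u).
$$
The timing is \emph{blocked} if some path of tight edges, traversed in
either direction, joins a vertex of $A\setminus B$ to a vertex of
$(B\setminus A)\cup\{*\}$.

\begin{prop}\label{bijection}
There is a weight-preserving bijection between the timings of $P$ and
the timings of $P'$ which are not blocked.
\end{prop}

\begin{proof}
The timing of $R$ stays fixed throughout. We write $(f,g)$ for the two
maps of a timing of $P'$, and $(\tilde f,\tilde g)$ for those of a
timing of $P$, so that $\tilde f$ is defined on $B^*$ and $\tilde g$ on
$A^*$. For a timing of $P$, we call an edge $u\to v$ tight if
$$
u\in I^*,\quad v\in A\quad\text{and}\quad \tilde g(v)\le\tilde f(u).
$$
In both cases, the \emph{cluster} of the timing is the subset of $U^*$
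which consists of $A\setminus B$ and of all vertices joined to
$A\setminus B$ by a path of tight edges.

A timing of $P'$ is not blocked if and only if its cluster $C$ satisfies
\begin{equation}\label{cluster}
A\setminus B\subseteq C\subseteq A.
\end{equation}
The cluster of a timing of $P$ always satisfies~\eqref{cluster}, since
an edge $*\to v$ of $A^*$ has $\tilde g(v)>\tilde g(*)\ge\tilde f(*)$
and is not tight. It is therefore enough to fix a set $C$ as
in~\eqref{cluster}, and to match the timings of $P'$ and of $P$ whose
cluster is $C$.

We have $U^*\setminus C=B^*\setminus C$,
$A^*\setminus C=I^*\setminus C$ and $B^*\cap C=I\cap C$. Hence the rules
\begin{equation}\label{swap}
\begin{array}{ll@{\qquad\quad}ll}
\tilde g=f&\text{on }C, & \tilde f=g&\text{on }I\cap C,\\[1mm]
\tilde f=f&\text{on }B^*\setminus C, & \tilde g=g&\text{on }I^*\setminus C
\end{array}
\end{equation}
define a weight-preserving bijection between arbitrary pairs of maps
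$(f,g)$ and $(\tilde f,\tilde g)$ with the given domains. The values at
$*$ do not change. We show that one pair is a timing with cluster $C$ if
and only if the other is.

First, either of these two properties implies
\begin{equation}\label{lower}
f<g\quad\text{on }I\cap C.
\end{equation}
Indeed, every vertex of $I\cap C$ is an end of a tight edge $u\to v$.
For a timing of $P'$, such an edge satisfies $f(u)<f(v)\le g(u)$, and
also $g(u)<g(v)$ if $v\in I$. Thus $f<g$ at each of its ends which lies
in $I$. For a timing of $P$, the same argument gives
$\tilde g<\tilde f$ on $I\cap C$, which is~\eqref{lower} again. So we may
assume~\eqref{lower}.

Now either pair is a timing with cluster $C$ if and only if the
following conditions hold for it.
\begin{itemize}
\item[(i)] Both maps, where defined, increase strictly along each edge
with both ends in $C$ or both ends outside $C$.
\item[(ii)] Each vertex of $C$ lies in $A\setminus B$ or is joined to
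$A\setminus B$ by a path of tight edges within $C$.
\item[(iii)] Both maps, where defined, increase strictly along each edge
with exactly one end in $C$, and no such edge is tight.
\end{itemize}
By~\eqref{swap}, conditions (i) and (ii) involve the same inequalities
for the two pairs. For (iii), let $u\to v$ have exactly one end in $C$.
We express all inequalities in terms of $f$ and $g$; those which contain
$g(v)$ are present only if $v\in I$.

Suppose $u\in C$ and $v\notin C$. Then $v\in B$, hence $u\in I\cap C$.
Condition (iii) reads
$$
\begin{array}{llll}
f(u)<f(v),& g(u)<g(v),& g(u)<f(v)&\quad\text{for }P',\\[1mm]
g(u)<f(v),& f(u)<g(v),& g(u)<g(v)&\quad\text{for }P.
\end{array}
$$
Since $f(u)<g(u)$ by~\eqref{lower}, each line is equivalent to the two
inequalities $g(u)<f(v)$ and $g(u)<g(v)$.

Suppose $u\notin C$ and $v\in C$. Then
$u\in A^*\setminus C=I^*\setminus C$, and (iii) reads
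$$
\begin{array}{llll}
f(u)<f(v),& g(u)<g(v),& g(u)<f(v)&\quad\text{for }P',\\[1mm]
f(u)<g(v),& g(u)<f(v),& f(u)<f(v)&\quad\text{for }P.
\end{array}
$$
Since $f(v)<g(v)$ if $v\in I$, each line is equivalent to the two
inequalities $f(u)<f(v)$ and $g(u)<f(v)$. This completes the proof.
\end{proof}

The two trees of Figure~\ref{fig1}, for example, are related by a
horizontal transfer. Here $R$ is a single vertex, $U$ is a root with two
children, and $A$, $B$ are the two ideals of size~$2$. A timing of
$G_{(2,2)}$ is blocked if and only if neither vertex of the third
generation comes later than the leaf of the second generation. These
timings give the right-hand side of~\eqref{example}.

\begin{cor}\label{gain}
For every transfer $P\mapsto P'$, we have $\Gamma(P)\le_F\Gamma(P')$. If
the transfer is proper, then some $F_S$ with $|S|\le h(P')$ has a
positive coefficient in $\Gamma(P')-\Gamma(P)$. If it is proper and not
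horizontal, then $S$ can be chosen with $|S|<h(P')$.
\end{cor}

\begin{proof}
By Proposition~\ref{bijection}, the difference is the sum of the weights
of the blocked timings of $P'$. Define $\prec$ on $P'$ by listing first
the copy of $U$ and then the remaining vertices, each of the two groups
by decreasing generation. Every child comes before its parent, so
Lemma~\ref{classes} applies.

The condition for an edge to be tight has the form $\tau(y)\le\tau(z)$,
where $y$ lies in the copy of $U$ and $z$ does not. As $y\prec z$, it
holds if and only if $y$ precedes $z$ in $w(\tau)$. Whether $\tau$ is
blocked thus depends only on $w(\tau)$, and the difference is the sum of
the $F_{S(w)}$ over a certain set of linear extensions. This proves the
first claim.

A timing with values in $[m]$ has $|S(w(\tau))|<m$. For the other claims,
it is therefore enough to find a blocked timing with values in
$[h(P')]$ if $p<q$, and with values in $[h(P')+1]$ if $p=q$.

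If $p<q$, take $\tau=\gen$. Every edge $u\to v$ with $u\in I^*$ is tight,
because $f(v)=f(u)+1\le g(u)$. The path from $*$ to a minimal vertex of
$A\setminus B$ consists of such edges.

If $p=q$, then $A$ and $B$ are non-empty, so that $I$ contains the root
of $U$. Take $\tau=\gen+1$ on the copy of $I$ attached to $q$, and
$\tau=\gen$ elsewhere. Every edge $u\to v$ with $u\in I$ is tight,
because $f(v)=f(u)+1=g(u)$. The path from a minimal vertex of
$A\setminus B$ to a minimal vertex of $B\setminus A$ consists of such
edges.
\end{proof}

\section{Dominance and greedy trees}
\label{S3}

We show in this section that proper transfers lead from any tree of type
$\mu\dom\lambda$ to $G_\lambda$. Apart from raisings, we use the
transfers given by the following construction.

A \emph{numbering} of a tree $P$ assigns distinct positive integers to
the children of each vertex. It is \emph{standard} if the children of
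every vertex $v$ receive the numbers $1,\ldots,\deg v$. Given a
numbering, we encode each vertex of a branch $P_a$ by the word read along
the path from $a$ to that vertex. This identifies $P_a$ with a set of
words which is closed under taking prefixes.

Let $b$ be a vertex with parent $p$, and let $a$ be a vertex such that
$a>p$ and $a\notin P_b$. Then $P_a$ and $P_b$ are disjoint, and the
parent $q$ of $a$ satisfies $p\le q$. Let $A$ and $B$ be the sets of
words which encode $P_a$ and $P_b$. They are ideals of the tree
$U:=A\cup B$, and $P=R[B,A]$ with $R:=P\setminus(P_a\cup P_b)$. We call
the resulting transfer the \emph{transfer from $a$ to $b$} for the given
numbering.

If the numbering is standard, this transfer preserves the type. Indeed,
a word with degree $d$ in $A$ and degree $d'$ in $B$ has degree
$\max(d,d')$ in $A\cup B$ and degree $\min(d,d')$ in $A\cap B$, while a
word which lies in only one of the two sets keeps its degree in
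$A\cup B$.

\begin{lem}\label{terminal}
Let $P$ be a tree of type $\mu\dom\lambda$. Suppose that no proper
transfer leads from $P$ to a tree whose type is dominated by $\lambda$.
Then $P$ is isomorphic to $G_\lambda$.
\end{lem}

\begin{proof}
Draw the children of each vertex from left to right by weakly decreasing
size of their branches. List the vertices as $v_1,\ldots,v_N$, generation
by generation, and from left to right within each generation.

Let $x=v_i$ and $y=v_j$ with $i<j$, and suppose that $x$ is not an
ancestor of $y$. Since $\gen(x)\le\gen(y)$, the two vertices are
incomparable. Let $p$ be their last common ancestor, let $b$ be the child
of $p$ with $b\le x$, and let $a\le y$ be the vertex whose distance to
$y$ equals the distance from $b$ to $x$. Then $\gen(a)\ge\gen(b)$, so
that $a>p$ and $a\notin P_b$. Choose a standard numbering, independently
of the drawing, for which $x\in P_b$ and $y\in P_a$ are encoded by the
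same word $w=1\cdots1$. We claim that the corresponding sets of words
satisfy
\begin{equation}\label{inclusion}
A\subseteq B.
\end{equation}
The transfer from $a$ to $b$ preserves the type, so it is not proper. If
it is not horizontal, this is exactly~\eqref{inclusion}. If it is
horizontal, then one of $A$, $B$ contains the other. In that case $x$
and $y$ lie in the same generation, and $a$ is a sibling of $b$ drawn to
its right. Thus $|A|\le|B|$, and \eqref{inclusion} follows again.

We show next that $\deg v_i\ge\deg v_j$ whenever $i<j$. If $x=v_i$ is not
an ancestor of $y=v_j$, this follows from~\eqref{inclusion}. If $x$ is an
ancestor of $y$ and $\deg x<\deg y$, raise a branch from $y$ to $x$. This
moves one unit from a part of $\mu$ to a strictly smaller part, so the
new type is dominated by $\mu$, contrary to the hypothesis. Hence
$\deg v_i=\mu_i$ for all $i$, and $v_i\mapsto i$ is an isomorphism from
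$P$ onto $G_\mu$.

It remains to prove that $\mu=\lambda$. Otherwise, let $i$ be the first
index with $\mu_i\ne\lambda_i$, and let $j>i$ be the first index at which
the partial sums of $\mu$ and $\lambda$ agree again. Then
$\mu_i<\lambda_i\le\lambda_{i-1}=\mu_{i-1}$, where the last two terms are
omitted if $i=1$, and $\mu_j>\lambda_j\ge\lambda_{j+1}\ge\mu_{j+1}$.
Increasing $\mu_i$ by one and decreasing $\mu_j$ by one therefore gives a
partition $\nu$, and $\nu\dom\lambda$ by the choice of $j$.

Put $x=v_i$ and $y=v_j$, and let $z$ be a child of $y$, which exists since
$\mu_j>0$. Moving the branch $P_z$ from $y$ to $x$ gives a tree of type
$\nu$. We obtain a contradiction by showing that this move is a proper
transfer. If $x$ is an ancestor of $y$, it is a raising. If not, take
$a$, $b$, $w$ and the standard numbering as above, so that
$A\subseteq B$. Let $Z\subseteq A$ encode $P_z$. Now change the number of
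$z$ to $\mu_i+1$, which is not in use among the children of $x$ or of
$y$. This replaces $Z$ by a set $Z'$ disjoint from $B$, and $A$ by
$A':=(A\setminus Z)\cup Z'$. We get
$$
A'\cup B=B\cup Z',\qquad A'\cap B=A\setminus Z.
$$
Thus the transfer from $a$ to $b$ for the new numbering moves $P_z$ from
$y$ to $x$. It is proper, because $Z'\subseteq A'\setminus B$ and
$Z\subseteq B\setminus A'$.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ be a partition of $N-1$, and let $P$ be a tree with $N$
vertices whose type is dominated by $\lambda$. Put $h:=h(G_\lambda)$.
\begin{itemize}
\item[(a)] We have $\Gamma(P)\le_F\Gamma(G_\lambda)$. In particular,
$E_\alpha(P)\le E_\alpha(G_\lambda)$ for every composition $\alpha$
of~$N$.
\item[(b)] If $P$ is not isomorphic to $G_\lambda$, then
$E(P)<E(G_\lambda)$ and $E_N(P)<E_N(G_\lambda)$. Moreover,
$E_k(P)<E_k(G_\lambda)$ for all $k$ with $h<k\le N$.
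\item[(c)] If $E_h(P)=E_h(G_\lambda)$, then $P$ and $G_\lambda$ have the
same number of vertices in each generation.
\end{itemize}
\end{theorem}

\begin{proof}
Starting from $P$, apply proper transfers for as long as this is possible
among the trees whose type is dominated by $\lambda$. By
Corollary~\ref{gain} and~\eqref{contribution}, each step strictly
increases $E_N$, which is at most $N!$. So the process stops, and
Lemma~\ref{terminal} shows that we obtain a sequence
$$
P=P^{(0)}\mapsto P^{(1)}\mapsto\cdots\mapsto P^{(m)}\cong G_\lambda .
$$
Corollary~\ref{gain}, applied to each step, gives (a).

In (b), we have $m\ge1$. The last step contributes to
$\Gamma(G_\lambda)-\Gamma(P)$ a term $F_S$ with $|S|\le h$, and no step
contributes a negative term. The claims follow
from~\eqref{contribution}.

In (c), all the numbers $E_h(P^{(i)})$ are equal. They are positive,
because $\gen$ is a level function on $G_\lambda$ with $h$ levels. Hence
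$h(P^{(i)})\le h$ for all $i$. A step which is not horizontal would
contribute a term $F_S$ with $|S|<h$, and would thus increase $E_h$. So
all steps are horizontal, and they preserve the size of each generation.
\end{proof}

The positivity in (a) also controls weakly increasing maps, and this has
the following consequence. The case $m=1$, which concerns the subtrees of
a given size that contain the root, goes back to~\cite{aww}.

\begin{cor}
Let $P$ and $\lambda$ be as in Theorem~\ref{main}, and let
$0<s_1<\cdots<s_m<N$. Then $G_\lambda$ has at least as many chains of
ideals $J_1\subset\cdots\subset J_m$ with $|J_i|=s_i$ as $P$ has.
\end{cor}

\begin{proof}
These chains correspond to the maps $\tau:P\to[m+1]$ which increase
weakly along the edges and have fibres of sizes
$s_1,s_2-s_1,\ldots,N-s_m$. If ties are listed in the order opposite to
$\prec$, the argument of Lemma~\ref{classes} shows that the weights of
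all weakly increasing maps $P\to\N$ add up to
$\sum_w F_{[N-1]\setminus S(w)}$. This series is the image of $\Gamma(P)$
under the linear map $F_S\mapsto F_{[N-1]\setminus S}$, which preserves
$\le_F$. Now apply Theorem~\ref{main}(a).
\end{proof}

\section{Maximally probable trees}
\label{S4}

A \emph{shape} is a tree $T$ with at least two leaves and no vertex of
degree~$1$, considered up to isomorphism. Its \emph{skeleton} $T^\circ$
is the tree formed by its internal vertices. The tie-permitting labeled
histories of $T$ with $k$ events, in the sense of~\cite{kr,dr1}, are the
level functions on $T^\circ$ with $k$ levels, up to the convention for
the direction of time. So $T$ has $E(T^\circ)$ histories, of which
$E_k(T^\circ)$ have $k$ events.

We first prescribe the degrees of the internal vertices. If
$d=(d_1\ge\cdots\ge d_N)$ and $d_N\ge2$, then the greedy tree $G_d$ is a
shape with internal vertices $1,\ldots,N$. Directly from the definition,
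its skeleton is $G_\lambda$, where
\begin{equation}\label{truncation}
\lambda_1+\cdots+\lambda_i=\min(d_1+\cdots+d_i,\;N-1)
\qquad\text{for all }i\in[N].
\end{equation}
Let $T$ be any shape whose internal vertices have degrees
$d_1,\ldots,d_N$. The degrees in $T^\circ$ of any $i$ vertices add up to
at most the right-hand side of~\eqref{truncation}. The type of $T^\circ$
is therefore dominated by $\lambda$, and all parts of Theorem~\ref{main}
apply to $P=T^\circ$. In particular, we obtain:

\begin{cor}\label{degrees}
Let $T$ be a shape whose internal vertices have degrees
$d_1,\ldots,d_N$. Then $E_\alpha(T^\circ)\le E_\alpha(G_d^\circ)$ for
every composition $\alpha$ of $N$, and $E(T^\circ)=E(G_d^\circ)$ if and
only if $T^\circ\cong G_d^\circ$.
\end{cor}

Since the inequality holds for each $\alpha$ separately, it survives any
restriction on the sizes of the events. For a knockout tournament, this
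means that the same bracket admits the most schedules however many arenas
are available, even if their number changes from one time slot to the
next.

Now let $r\ge2$. A shape is \emph{$r$-furcating} if all its internal
vertices have degree $r$. If it has $N$ internal vertices, then it has
$n=(r-1)N+1$ leaves, and it is determined by its skeleton. The
\emph{complete $r$-ary tree} with $n$ leaves is $H_{n,r}:=G_{(r,\ldots,r)}$,
with $N$ parts equal to $r$. The height $h$ of its skeleton is the least
integer with $N\le1+r+\cdots+r^{h-1}$, that is,
$$
h=\lceil\log_r n\rceil .
$$
Corollary~\ref{degrees} and Theorem~\ref{main}(b) now give the solution
of the problem of Dickey and Rosenberg.

\begin{theorem}\label{furcating}
Let $T\ne H_{n,r}$ be an $r$-furcating shape with $n=(r-1)N+1$ leaves.
Then $T$ has strictly fewer tie-permitting labeled histories than
$H_{n,r}$. Furthermore,
$$
E_k(T^\circ)\le E_k(H_{n,r}^\circ)\qquad\text{for all }k,
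$$
and this inequality is strict for $k=N$ and for all $k$ with
$\lceil\log_r n\rceil<k\le N$.
\end{theorem}

The case $k=N$ concerns histories without ties. It shows that $H_{n,r}$
is the maximally probable shape of~\cite{hg} and~\cite{dr3}, denoted by
$U_n^*$ in the latter article.

For $k<h$, both sides vanish. To treat the remaining value $k=h$, assume
that $h\ge2$, since otherwise there is only one shape. Define
$$
c_1:=2,\qquad c_{j+1}:=1+c_j^{\,r},\qquad
D:=\left\lfloor\frac{r^h-n}{r(r-1)}\right\rfloor ,
$$
and let $D=\sum_{j\ge1}e_jr^{j-1}$, with $0\le e_j<r$, be the expansion of
$D$ in base $r$. A \emph{short branch} of a tree of height $h$ is a branch
which contains no vertex of generation $h$ and is maximal with this
property.

\begin{prop}\label{fastest}
The largest value of $E_h(T^\circ)$ among the $r$-furcating shapes $T$
with $n$ leaves is $\prod_j c_j^{\,e_j}$. It is attained if and only if
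$T^\circ$ has height $h$, has $r^{i-1}$ vertices of generation $i$ for
every $i<h$, and has exactly $e_j$ short branches of height $j$ for
every $j$.
\end{prop}

\begin{proof}
By Theorem~\ref{main}(c), every maximizer satisfies the first two
conditions. Assume that $P=T^\circ$ satisfies them, and let $m_j$ be its
number of short branches of height $j$.

Every timing of $P$ with values in $[h]$ is surjective, and agrees with
$\gen$ outside the short branches. A short branch of height $j$ has $j$
full generations. It can be timed independently of the others, using the
$j+1$ values $h-j,\ldots,h$. There are $c_j$ ways to do so. This is clear
for $j=1$. For $j>1$, either the root of the branch takes the second of
these values, which leaves no further choice, or it takes the first,
which leaves $c_{j-1}$ choices at each of its $r$ children. Hence
$$
E_h(P)=\prod_j c_j^{\,m_j}.
$$

The last generation of $P$ has $L=(n-r^{h-1})/(r-1)$ vertices. Counting
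the childless vertices of generation $h-1$, we find
$$
\sum_j m_jr^{j-1}\le r^{h-2}-\lceil L/r\rceil=D .
$$
Among all sequences of non-negative integers $m_j$ which satisfy this
inequality, the product $\prod_j c_j^{\,m_j}$ is largest only for
$m_j=e_j$. Indeed, if the inequality is strict, we can increase $m_1$. If
some $m_j\ge r$, we can replace $r$ factors $c_j$ by the single factor
$c_{j+1}>c_j^{\,r}$. Finally, the childless vertices of generation $h-1$
in $H_{n,r}^\circ$ are the last $D$ vertices of that generation, so that
$m_j=e_j$ for this tree.
\end{proof}

For example, let $r=3$ and $n=17$, so that $h=3$, $L=4$ and $D=1$. The
four vertices of the third generation can be distributed among the three
vertices of the second as $3+1+0$ or as $2+2+0$. Both shapes have two
histories with three events. Thus the strict inequality in
Theorem~\ref{furcating} does not extend to $k=h$.

We finally drop all conditions on the degrees. That the maximum is then
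attained by a binary shape was shown in~\cite[Theorem~13]{dr2}. We
include the short argument, since we also want uniqueness.

\begin{cor}\label{all}
For $n\ge4$, the complete binary tree $H_{n,2}$ has strictly more
tie-permitting labeled histories than any other shape with $n$ leaves.
\end{cor}

\begin{proof}
Let $T\ne H_{n,2}$. If a vertex $v$ of $T$ has at least three children,
insert a new child $u$ of $v$ as the parent of two of them. Every history
extends to the new shape by placing $u$ alone on a new level, directly
after that of $v$, and this extension is injective. After finitely many
insertions, possibly none, we reach a binary shape. If it differs from
$H_{n,2}$, then Theorem~\ref{furcating} gives the claim.

Otherwise, let $u$ be the last vertex inserted. Since $n\ge4$, the root
of $H_{n,2}^\circ$ has two children, and one of them, say $w$, is
incomparable with $u$. List the proper ancestors of $u$ and $w$ by
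increasing generation, then the block $\{u,w\}$, and then the remaining
vertices by increasing generation. This is a history in which $u$ is not
alone on its level. So the last extension is not surjective.
\end{proof}

By~\cite[Theorem~1]{ps}, the planar shapes with $n$ leaves, equipped with
a level function on their skeleton, are in bijection with the set
compositions of $[n-1]$. Forgetting the levels gives the map of
Tonks~\cite{tonks} from the faces of the permutohedron to those of the
associahedron. Corollary~\ref{all} therefore says that, for $n\ge4$, the
largest fibres of this map lie exactly over the planar embeddings of
$H_{n,2}$.

Corollary~\ref{all} has no analogue for a fixed number of events. For
instance, $H_{8,2}$ has one history with three events, whereas
$G_{(3,3,3,2)}$ also has eight leaves and has six. If $n$ and $k$ are
fixed and the degrees are free, Corollary~\ref{degrees} shows that some
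greedy tree is a maximizer, but we do not determine its degrees.

\end{document}
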